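\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{3D Phase Retrieval for Maxwell's Equations}
\author{Claude}
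\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness, up to translation, for the recovery of a dielectric particle from the far-field intensities of scattered plane waves. The model is the exact Maxwell system with a frequency-independent permittivity $\vep$, $\Re\vep\ge1$, $\Im\vep\ge0$. The data are taken on any band of wavelengths and any open set of pairs of directions. No reference object, superposition of incident waves or weak-scattering assumption is used.

(i) {\em Reduction from a pair of patterns} -- For every bounded measurable $\vep$, the intensities under unpolarized and under circularly polarized illumination determine the electrostatic Dirichlet-to-Neumann map, up to a translation of the particle.
(ii) {\em Reduction from the unpolarized pattern} -- Unpolarized light alone suffices when the polarizability tensor is not scalar, or when the particle is lossless and centrosymmetric. It never leaves more than two possibilities.
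(iii) {\em Uniqueness of the particle} -- Consequently the intensities determine real Lipschitz permittivities, complex $C^2$ permittivities, and the shape and material of homogeneous particles.
\end{abstract}

\maketitle

\section{Introduction}

Aerosols, colloids and living cells are routinely examined through the light they scatter. A distant detector records how much light leaves in each direction, but not its phase, and often not its polarization. Whether such a record identifies the particle is the basic inverse problem of light scattering \cite{BH}. Its quantum counterpart is the subject of Chapter X of \cite{CS}.

When phases and polarizations are measured, the far field determines a smooth permittivity \cite{CP}. Without phases, the location of the scatterer is lost \cite{KR}, so uniqueness up to translation is the most one can ask for. In the single-scattering approximation even this is false, because the data reduce to the modulus of a Fourier transform.

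The usual way around the difficulty is to change the experiment. For scalar waves, Klibanov and Romanov use intensities at a finite distance \cite{Kl,KlR}, Novikov adds known background scatterers \cite{No}, and Xu, Zhang and Zhang illuminate with superpositions of two plane waves \cite{XZZ1}. For Maxwell's equations, Romanov uses high-frequency intensities at a finite distance from a smooth medium \cite{Ro}. The closest far-field result known to us is \cite{XZZ2}. It works at one frequency, but needs superposed plane waves, polarization-resolved detection and a known reference ball. To our knowledge, uniqueness has remained open for the plain experiment, in which one plane wave at a time meets the particle alone.

Our goal is to settle this question for dielectric particles. We borrow the viewpoint of twins and of coded and uncoded patterns from Fannjiang's treatment of discrete tomographic phase retrieval \cite{F}, which has three steps. First, the pattern in one view is a polynomial times its conjugate, so irreducibility leaves only a trivial factor and a twin (see also \cite{Hayes,F12}). Second, a pair of patterns, one coded and one uncoded, removes the twin. Third, the ambiguities of different views are tied together where their Fourier slices meet, in particular at the origin. Phase retrieval is thereby reduced to a classical inverse problem, projection tomography.

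These steps have analogues in our proof for the Maxwell system. The views are harmonic exponentials, reached by continuing the data to zero frequency. The irreducible polynomial is a linear form in the polarization, and the code is a circular polarizer. Different views are linked at the origin by the radiation of the induced dipole. The classical problem at the end is Calder\'on's.

\subsection{Forward model}\label{sec:model}

Let $\vep=1+\chi$ be the relative permittivity of a non-magnetic particle in vacuum. Our class of objects is
\[
\cO:=\{\chi\in L^\infty(\IR^3;\IC):\ \supp\chi\text{ is compact},\ \chi\not\equiv0,\ \Re\chi\ge0,\ \Im\chi\ge0\}.
\]
The contrast $\chi$ does not depend on the wavenumber $k$. It may be large, discontinuous and absorbing.

Throughout, $a\cdot b=\sum_ja_jb_j$ involves no conjugation. For $\om\in S^2$, let $P_\om=\Id-\om\om^T$ and let $C_\om$ be the matrix of $v\mapsto\om\times v$.

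An incident wave $pe^{\im k\om\cdot x}$, with $p\in\IC^3$ and $p\cdot\om=0$, generates a field $E$ with $\curl\curl E=k^2\vep E$ whose scattered part is outgoing. We use the standard integral form of this problem \cite{CDK}:
\begin{equation}\label{LS}
E=pe^{\im k\om\cdot x}+\cG(k)(\chi E),\qquad
\cG(k)J:=(k^2+\nabla\dv)(g_k*J),\qquad g_k(x):=\frac{e^{\im k|x|}}{4\pi|x|}.
\end{equation}
It is uniquely solvable for all $k$ outside a discrete set (Lemma \ref{lem:T}). In the direction $\theta\in S^2$, the scattered field is asymptotic to $E_\infty e^{\im k|x|}/|x|$, where
\begin{equation}\label{far}
E_\infty(k,\theta,\om;p)=\frac{k^2}{4\pi}P_\theta\int e^{-\im k\theta\cdot x}\chi(x)E(x)\,dx.
\end{equation}

Let $(e_1,e_2,\om)$ be a positively oriented orthonormal frame. The circular polarizations $p_\pm=(e_1\pm\im e_2)/\sqrt2$ satisfy
\begin{equation}\label{circ}
p_\pm\overline{p_\pm}^{\,T}=\tfrac12(P_\om\pm\im C_\om).
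\end{equation}
Put
\[
I_\pm(k,\theta,\om):=|E_\infty(k,\theta,\om;p_\pm)|^2,\qquad I:=\tfrac12(I_++I_-).
\]
We call $I$ the {\em uncoded pattern}. It is the differential cross section for unpolarized light and a detector blind to polarization. We call $I_+$ the {\em coded pattern}.

Fix a bounded infinite set $\cK\subset(0,\infty)$, for instance a short interval, and a nonempty open set $\cT\subset S^2\times S^2$. Two objects are said to {\em have the same pattern} if their patterns agree for all $(\theta,\om)\in\cT$ and all $k\in\cK$ at which \eqref{LS} is uniquely solvable for both.

\subsection{Contributions}

\begin{itemize}
\item[\bf 1)] {\bf Pairwise reduction.} For every object in $\cO$, the coded and uncoded patterns determine the electrostatic response up to translation (Theorem \ref{thm:pair} and Proposition \ref{prop:DN}).

\item[\bf 2)] {\bf Unpolarized reduction.} The uncoded pattern alone leaves at most two electrostatic responses. It leaves only one if the polarizability tensor is not scalar, or if $\chi$ is real and centrosymmetric (Theorem \ref{thm:single}).

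\item[\bf 3)] {\bf Uniqueness.} The pair of patterns determines a graded or homogeneous particle up to translation, and so does the uncoded pattern under the conditions in 2) (Corollary \ref{cor:main}).
\end{itemize}

\subsection{Outline}

In Section \ref{sec:setup} we continue the patterns to zero frequency and extract five identities from them. In Section \ref{sec:reduction} we state the reduction to electrostatics, whose proofs are in Appendices \ref{appA} and \ref{appB}. In Section \ref{sec:unique} we deduce uniqueness of the particle. Section \ref{sec:final} discusses related methods, extensions and the questions left open.

\section{Low-frequency set-up}\label{sec:setup}

Let $B$ be an open ball containing $\supp\chi$, and regard $\cG(k)$ as an operator on $L^2(B;\IC^3)$. Let $\widetilde\Pi$ be the orthogonal projection of $L^2(\IR^3;\IC^3)$ onto gradient fields, i.e.\ the Fourier multiplier $qq^T/|q|^2$, $q\in\IR^3$. Let $\Pi$ be its compression to $B$. Then $\cG(0)=-\Pi$ and $0\le\Pi\le1$.

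The map from the incident field to the polarization density $\chi E$ is
\[
T(k):=\chi(1-\cG(k)\chi)^{-1}=(1-\chi\cG(k))^{-1}\chi,\qquad S:=T(0).
\]
The field $T(k)F$ is supported in $\supp\chi$ and depends only on the values of $F$ there. In particular, it does not depend on the choice of $B$.

\begin{lem}\label{lem:T}
Let $\chi\in\cO$. Then $(1-\cG(k)\chi)^{-1}$ is meromorphic in $k\in\IC$ and holomorphic at $k=0$. The operator $T(k)$ is symmetric for the pairing $\int F\cdot F'$, and
\begin{equation}\label{odd}
T(k)-T(-k)=\frac{\im k^3}{3\pi}\,S\mathcal AS+O(k^4),
\end{equation}
where $\mathcal AF$ is the constant field $\int_BF$.
\end{lem}

\begin{proof}
We first invert $1+\Pi\chi$. Since $\Re\vep\ge1$, the operator $\widetilde\Pi\vep$ is invertible on the range of $\widetilde\Pi$ by the Lax--Milgram lemma. Given $F$, take $e$ in that range with $\widetilde\Pi\vep e=-\widetilde\Pi\chi F$. Then $E=F+e|_B$ solves $E+\Pi\chi E=F$. Conversely, if $E+\Pi\chi E=0$, then $e=-\widetilde\Pi\chi E$ extends $E$ and satisfies $\widetilde\Pi\vep e=0$. Hence $E=0$.

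The operator $\cG(k)-\cG(0)$ has the convolution kernel $k^2g_k\Id+\nabla^2(g_k-g_0)$, where $\nabla^2$ is the Hessian. This kernel is entire in $k$ and is $O(1/|x|)$, so the operator is Hilbert--Schmidt. The analytic Fredholm theorem gives the first claim. The symmetry of $T(k)$ follows from that of $\cG(k)$ and $\chi$.

Finally, $T(k)-T(-k)=T(k)\,[\cG(k)-\cG(-k)]\,T(-k)$, and the middle factor has the kernel
\[
\frac{\im}{2\pi}(k^2\Id+\nabla^2)\frac{\sin k|x|}{|x|}
=\frac{\im}{2\pi}\Big(k^3-\frac{k^3}{3}\Big)\Id+O(k^5).
\]
This proves \eqref{odd}.
\end{proof}

The cubic term in \eqref{odd} is the familiar radiative reaction of a dipole (see e.g.\ \cite{Dr}).

\begin{lem}\label{lem:pos}
Let $\chi\in\cO$, $F\in L^2(B;\IC^3)$ and $E=(1+\Pi\chi)^{-1}F$. Then
\begin{equation}\label{energy}
\int\overline F\cdot SF=\int\chi|E|^2+\|\widetilde\Pi\chi E\|^2.
\end{equation}
If $F=\nabla h$ for a nonconstant harmonic function $h:\IR^3\to\IC$, then \eqref{energy} has positive real part.
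\end{lem}

\begin{proof}
Put $J=\chi E=SF$. Then $F=E+\Pi J$, which gives \eqref{energy}. The real part is nonnegative. Suppose that it vanishes and $F=\nabla h$. Then $\widetilde\Pi J=0$, so $E=\nabla h$ and $\dv J=0$. As $J$ has compact support,
\[
0=\int\nabla\overline h\cdot J=\int\chi|\nabla h|^2 .
\]
Since $\Re\chi$ and $\Im\chi$ are nonnegative, $\nabla h$ vanishes on a set of positive measure. By analyticity, $h$ is constant.
\end{proof}

For $\xi,\eta\in\IC^3$ define $3\times3$ matrices $t$ and $s$ by
\[
t(k;\xi,\eta)p:=\int e^{\im\xi\cdot x}\,T(k)[pe^{\im\eta\cdot x}]\,dx,\qquad s(\xi,\eta):=t(0;\xi,\eta).
\]
They are entire of exponential type in $(\xi,\eta)$. Replacing $\chi$ by $\chi(\cdot-a)$ multiplies them by $e^{\im a\cdot(\xi+\eta)}$. By \eqref{far},
\begin{equation}\label{far2}
E_\infty(k,\theta,\om;p)=\frac{k^2}{4\pi}P_\theta\,t(k;-k\theta,k\om)\,p.
\end{equation}
By Lemma \ref{lem:T}, $t(k;\xi,\eta)^T=t(k;\eta,\xi)$ and, locally uniformly in $(\xi,\eta)$,
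\begin{equation}\label{odd2}
t(k;\xi,\eta)-t(-k;\xi,\eta)=\frac{\im k^3}{3\pi}\,s(\xi,0)\,s(0,\eta)+O(k^4).
\end{equation}

\subsection{Static views and the common point}

The wave vectors at wavenumber $k$ lie on the complex sphere $\xi\cdot\xi=k^2$. As $k\to0$, its real points collapse to the origin, while the whole sphere tends to the cone
\[
N:=\{\xi\in\IC^3:\xi\cdot\xi=0\},\qquad N^*:=N\setminus\{0\}.
\]
We call a point $\xi\in N^*$ a {\em view}. It corresponds to Calder\'on's harmonic exponential $e^{\im\xi\cdot x}$ \cite{Cal}. The map
\begin{equation}\label{spinor}
\sigma(z)=\big(z_1^2-z_2^2,\ \im(z_1^2+z_2^2),\ 2z_1z_2\big)
\end{equation}
is a two-sheeted covering of $N^*$ by $\IC^2\setminus\{0\}$. So $N^*$ is a connected complex manifold, and the meromorphic functions on $N^*$, or on $N^*\times N^*$, form a field.

It is classical that the powers $(\xi\cdot x)^m$, $\xi\in N$, span the homogeneous harmonic polynomials of degree $m$. In particular, $N$ spans $\IC^3$, and the matrices $\xi\xi^T$, $\xi\in N$, span the five-dimensional space $\cV$ of traceless symmetric matrices.

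For $\xi,\eta\in N$ define
\begin{align*}
M&:=s(0,0), & w(\xi)&:=s(0,\xi)\xi=s(\xi,0)^T\xi,\\
K(\xi,\eta)&:=\xi\cdot s(\xi,\eta)\eta, & G(\xi,\eta)&:=w(\xi)\cdot w(\eta).
\end{align*}
The symmetric matrix $M$ is the {\em polarizability tensor}. The vector $w(\xi)$ is the dipole moment induced by the static field $\xi e^{\im\xi\cdot x}$. We call
\begin{equation}\label{K}
K(\xi,\eta)=-\int\nabla e^{\im\xi\cdot x}\cdot S\nabla e^{\im\eta\cdot x}
\end{equation}
the {\em electrostatic response}. By \eqref{odd2}, $G$ describes scattering from one view to another through their common point, the origin.

Directly from the definitions, as $\lambda\to0$,
\begin{equation}\label{lead}
\begin{aligned}
w(\lambda\xi)&=\lambda M\xi+O(\lambda^2), & K(\xi,\lambda\eta)&=\lambda\, w(\xi)\cdot\eta+O(\lambda^2),\\
K(\lambda\xi,\lambda\eta)&=\lambda^2\,\xi\cdot M\eta+O(\lambda^3),\quad & G(\lambda\xi,\lambda\eta)&=\lambda^2\,\xi\cdot M^2\eta+O(\lambda^3).
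\end{aligned}
\end{equation}
Lemma \ref{lem:pos}, applied to $h=p\cdot x$ and to $h=e^{\im\xi\cdot x}$, gives two nondegeneracy properties:
\begin{gather}
\text{every eigenvalue of $M$ has positive real part;}\label{posM}\\
K(\xi,-\overline\xi)\ne0\quad\text{for all }\xi\in N^*.\label{posK}
\end{gather}
Hence none of $w$, $K$, $G$ vanishes identically. Property \eqref{posM} plays the role of the hypothesis in \cite{F} that the Fourier transform of the object is nonzero at the origin.

\subsection{Diffraction patterns}

For a meromorphic function $f$ put $f^\sharp(z):=\overline{f(\overline z)}$, entrywise if $f$ is a vector or a matrix. This applies to functions on $N^*$, which is invariant under conjugation.

\begin{prop}\label{prop:data}
If two objects in $\cO$ have the same uncoded pattern, then each of the expressions
\begin{gather}
KK^\sharp,\label{d1}\\
GK^\sharp-KG^\sharp,\label{d2}\\
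(y\cdot w)(y\cdot w^\sharp),\label{d3}\\
(y\cdot Mw)(y\cdot w^\sharp)-(y\cdot w)(y\cdot\overline Mw^\sharp)\label{d4}
\end{gather}
is the same for the two objects, at all views and for all $y\in\IC^3$. If they also have the same coded pattern, then so is the matrix
\begin{equation}\label{d5}
w\,(w^\sharp)^T .
\end{equation}
\end{prop}

\begin{proof}
{\em Continuation of the data.} Put $Q_\xi=k^2\Id-\xi\xi^T$. With $t=t(k;\xi,\eta)$, define
\[
\Phi(k;\xi,\eta)=\tr\big[Q_\xi\,t\,Q_\eta\,(t^\sharp)^T\big],\qquad
\Psi(k;\xi,\eta)=\tr\big[Q_\xi\,t\,C_\eta\,(t^\sharp)^T\big],
\]
where $C_\eta v=\eta\times v$. For real $k,\theta,\om$, formulas \eqref{circ} and \eqref{far2} give
\[
\Phi(k;-k\theta,k\om)=32\pi^2I,\qquad \im k\,\Psi(k;-k\theta,k\om)=32\pi^2(I_+-I).
\]
The left sides are entire in $(\theta,\om)$ and meromorphic in $k\in\IC$, with poles in a discrete set independent of $(\theta,\om)$. Since $\cK$ has an accumulation point, the equality of the data extends to all $k$ off the poles. Next, $\cT$ is an open piece of the real locus of the connected complex manifold $\{\theta\cdot\theta=\om\cdot\om=1\}$, so the equality extends to that manifold. Thus the two objects have the same $\Phi$ whenever
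\begin{equation}\label{shell}
\xi\cdot\xi=\eta\cdot\eta=k^2
\end{equation}
and $k\neq0$ is small. With the coded pattern, they also have the same $\Psi$ there.

Condition \eqref{shell} is invariant under $k\mapsto-k$. Hence the two objects also share
\[
\Theta(k;\xi,\eta):=\frac{3\pi}{\im k^3}\big[\Phi(k;\xi,\eta)-\Phi(-k;\xi,\eta)\big]
\]
on \eqref{shell}. Write $r=s(\xi,0)s(0,\eta)$ and $s=s(\xi,\eta)$. By \eqref{odd2} and its $\sharp$-conjugate,
\[
\Theta=\tr\big[Q_\xi\,(r+O(k))\,Q_\eta\,(s^\sharp+O(k))^T\big]-\tr\big[Q_\xi\,(s+O(k))\,Q_\eta\,(r^\sharp+O(k))^T\big].
\]

For $\xi\in N^*$ put $\xi_k=\xi+k^2\overline\xi/(2|\xi|^2)$. Then $\xi_k\cdot\xi_k=k^2$. As $k\to0$, we have $\xi_k\to\xi$ and $Q_{\xi_k}\to-\xi\xi^T$.

{\em Two views.} For $\xi,\eta\in N^*$ we have $\xi\cdot s\eta=K$ and $\xi\cdot r\eta=G$. So, as $k\to0$,
\[
\Phi(k;\xi_k,\eta_k)\to KK^\sharp,\qquad \Theta(k;\xi_k,\eta_k)\to GK^\sharp-KG^\sharp .
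\]
This gives \eqref{d1} and \eqref{d2}.

{\em One view and the origin.} Now take $\eta=k\om$ with $\om\in S^2$, so that $Q_\eta=k^2P_\om$ and $C_\eta=kC_\om$. At $\eta=0$ we have $\xi^Ts=w(\xi)^T$ and $\xi^Tr=(Mw(\xi))^T$. Hence, with $w=w(\xi)$,
\begin{align*}
-k^{-2}\,\Phi(k;\xi_k,k\om)&\to w\cdot P_\om w^\sharp,\\
-k^{-2}\,\Theta(k;\xi_k,k\om)&\to Mw\cdot P_\om w^\sharp-w\cdot P_\om\overline Mw^\sharp,\\
-k^{-1}\,\Psi(k;\xi_k,k\om)&\to w\cdot C_\om w^\sharp .
\end{align*}
The matrices $P_\om$ span all symmetric matrices. So $P_\om$ may be replaced by $yy^T$ in the first two limits, which gives \eqref{d3} and \eqref{d4}. The $P_\om$ and $C_\om$ together span all matrices, which gives \eqref{d5}.
\end{proof}

\section{Pairwise reduction to electrostatics}\label{sec:reduction}

From now on, a subscript $j$ marks the quantities belonging to an object $\chi_j$. We call $\chi_1$ and $\chi_2$ {\em statically equivalent} if, for some $a\in\IR^3$,
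\begin{equation}\label{equiv}
K_2(\xi,\eta)=e^{\im a\cdot(\xi+\eta)}K_1(\xi,\eta),\qquad\xi,\eta\in N.
\end{equation}
In other words, $\chi_2$ has the same electrostatic response as $\chi_1(\cdot-a)$.

\subsection{Coded and uncoded patterns}

The first theorem requires no regularity and has no exceptional objects.

\begin{thm}\label{thm:pair}
Two objects in $\cO$ with the same uncoded pattern and the same coded pattern are statically equivalent.
\end{thm}

The proof is in Appendix \ref{appA}.

\begin{rmk}
The polarizer may also be placed behind the particle. Since $t(k;\xi,\eta)^T=t(k;\eta,\xi)$, unpolarized light observed through the corresponding circular analyzer has the intensity $\frac12I_+(k,-\om,-\theta)$. The two patterns can therefore be recorded together, with a beam splitter as in the scheme of \cite{F}.
\end{rmk}

\subsection{The uncoded pattern alone}

For most objects the code is unnecessary. We call a matrix {\em scalar} if it is a multiple of $\Id$.

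\begin{thm}\label{thm:single}
Let $\chi_1\in\cO$. The objects in $\cO$ with the same uncoded pattern as $\chi_1$ form at most two classes of static equivalence. They form a single class if either
\begin{itemize}
\item[(a)] $M_1$ is not scalar, or
\item[(b)] $\chi_1$ is real and has a center of symmetry.
\end{itemize}
\end{thm}

The proof is in Appendix \ref{appB}.

Both theorems depend on multiple scattering. If $T(k)$ is replaced by its Born approximation $\chi$, then $I_+=I_-$, and both depend on $\chi$ only through the modulus of its Fourier transform. A real $\chi$ and $\chi(-\cdot)$ are then indistinguishable.

\subsection{Boundary measurements}

Let $\Lambda_\vep$ be the Dirichlet-to-Neumann map of the equation $\dv(\vep\nabla u)=0$ in $B$. The next statement is a version of the known fact that the generalized polarization tensors determine $\Lambda_\vep$ \cite{AK}. We prove it for completeness.

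\begin{prop}\label{prop:DN}
Let $\chi_1,\chi_2\in\cO$ be supported in $B$. If $K_1=K_2$, then
\begin{equation}\label{forms}
\int\nabla h'\cdot S_1\nabla h=\int\nabla h'\cdot S_2\nabla h
\end{equation}
for all harmonic polynomials $h,h'$, and $\Lambda_{\vep_1}=\Lambda_{\vep_2}$.
\end{prop}

\begin{proof}
Comparing the bihomogeneous parts of \eqref{K} gives \eqref{forms}. Let $B'$ be a smaller concentric ball that contains both supports. By approximation, \eqref{forms} holds for all $h,h'$ harmonic near $\overline{B'}$.

Let $u_1\in H^1(B)$ solve $\dv(\vep_1\nabla u_1)=0$. Put $J_1=\chi_1\nabla u_1$ and $h=u_1-\dv(g_0*J_1)$. Then $h$ is harmonic in $B$ and $\nabla h=(1+\Pi\chi_1)\nabla u_1$, so $J_1=S_1\nabla h$.

Now put $J_2=S_2\nabla h$ and $u_2=h+\dv(g_0*J_2)$. Then $\nabla u_2=\nabla h-\Pi J_2=(1+\Pi\chi_2)^{-1}\nabla h$, so $J_2=\chi_2\nabla u_2$. Since $\Delta u_2=-\dv J_2$, we get $\dv(\vep_2\nabla u_2)=0$.

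For $x\in B\setminus\overline{B'}$, \eqref{forms} with $h'=g_0(x-\cdot)$ gives $u_1(x)=u_2(x)$. Thus $u_1$ and $u_2$ have the same Cauchy data on $\partial B$.
\end{proof}

\section{Uniqueness with graded and homogeneous particles}\label{sec:unique}

We use three published results.
\begin{itemize}
\item[(R1)] Real, positive Lipschitz conductivities on a closed ball in $\IR^3$ are determined by their Dirichlet-to-Neumann maps \cite{CR}.
\item[(R2)] A potential $q\in L^\infty(B;\IC)$ is determined by the set of Cauchy data on $\partial B$ of the $H^1$ solutions of $\Delta v=qv$ (\cite{SU}; for complex bounded $q$, see \cite{KU} with zero magnetic potential).
\item[(R3)] If $X\subset\IR^3$ is compact with connected complement, then every function harmonic near $X$ is a uniform limit on $X$ of harmonic polynomials (Walsh's theorem, see \cite{Gar}).
\end{itemize}

We call $\chi\in\cO$ {\em homogeneous} if $\chi=c1_\Om$, where $c$ is a constant and $\Om$ is a bounded open set with Lipschitz boundary such that $\IR^3\setminus\overline\Om$ is connected. The set $\Om$ may have several components.

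\begin{thm}\label{thm:unique}
Let $\chi_1,\chi_2\in\cO$ be statically equivalent. Then $\chi_2$ is a translate of $\chi_1$ in each of the following cases:
\begin{itemize}
\item[(i)] both are real and Lipschitz on $\IR^3$;
\item[(ii)] both are in $C^2(\IR^3)$;
\item[(iii)] both are homogeneous.
\end{itemize}
\end{thm}

\begin{proof}
After a translation, $K_1=K_2$. Case (i) follows from Proposition \ref{prop:DN} and (R1).

In case (ii), the substitution $v=\sqrt{\vep_j}\,u$ turns $\dv(\vep_j\nabla u)=0$ into $\Delta v=q_jv$, where $q_j=\Delta\sqrt{\vep_j}/\sqrt{\vep_j}$. It preserves Cauchy data, because $\vep_j=1$ near $\partial B$. By Proposition \ref{prop:DN} and (R2), $q_1=q_2$. So $\sqrt{\vep_1}-\sqrt{\vep_2}$ solves $\Delta v=q_1v$ and has compact support. It vanishes by unique continuation.

For case (iii), we combine Isakov's singular solutions \cite{Is} with energy bounds of the type in \cite{KSS}. Let $\chi=c1_\Om$. In the notation of Lemma \ref{lem:pos}, $\|F\|_{L^2(\Om)}\le(1+|c|)\|E\|_{L^2(\Om)}$. Since $\Re c\ge0$, \eqref{energy} gives
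\[
\frac{|c|}{(1+|c|)^2}\|F\|_{L^2(\Om)}^2\le\Big|\int\overline F\cdot SF\Big|\le\|S\|\,\|F\|_{L^2(\Om)}^2 .
\]
By \eqref{forms} with $h'=\overline h$, there is a constant $C$ such that
\begin{equation}\label{compare}
C^{-1}\int_{\Om_2}|\nabla h|^2\le\int_{\Om_1}|\nabla h|^2\le C\int_{\Om_2}|\nabla h|^2
\end{equation}
for all harmonic polynomials $h$.

Let $U$ be the unbounded component of $\IR^3\setminus(\overline{\Om_1}\cup\overline{\Om_2})$ and let $z\in U$. Choose a connected open set $W$, with $\overline W\subset U$, that contains $z$ and the exterior of a large ball. The compact set $X=\IR^3\setminus W$ contains $\overline{\Om_1}\cup\overline{\Om_2}$ in its interior. By (R3) and interior gradient estimates, \eqref{compare} holds for $h(x)=1/|x-z|$.

Suppose that some $z_0\in\partial U$ lies in only one of the closures, say $z_0\in\partial\Om_1\setminus\overline{\Om_2}$. Let $z\to z_0$ within $U$. The integral over $\Om_2$ stays bounded. On the other hand, $\int_{\Om_1}|x-z|^{-4}dx\to\infty$ by Fatou's lemma, since $\Om_1$ contains a truncated cone with vertex $z_0$. This contradicts \eqref{compare}.

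Hence $\partial U\subset\overline{\Om_1}\cap\overline{\Om_2}$. So $U$ is open and closed in each of the connected sets $\IR^3\setminus\overline{\Om_j}$, and it equals both. Thus $\Om_1=\Om_2=:\Om$.

It remains to compare the constants. Let $\nu$ be the sum of the spectral measures of the three constant coordinate fields for the compression of $\Pi$ to $\Om$. It is a nonzero positive measure on $[0,1]$, and $\tr M_j=\int c_j(1+c_j\tau)^{-1}d\nu(\tau)$. By \eqref{forms}, $M_1=M_2$, so
\[
(c_1-c_2)\int\frac{d\nu(\tau)}{(1+c_1\tau)(1+c_2\tau)}=0.
\]
Each factor $1+c_j\tau$ has its argument in $[0,\arg(1+c_j)]\subset[0,\pi/2)$. So the integrand is nonzero and stays in a sector of opening less than $\pi$. The integral cannot vanish, and $c_1=c_2$.
\end{proof}

Combining Theorems \ref{thm:pair}, \ref{thm:single} and \ref{thm:unique} answers the question of the introduction.

\begin{cor}\label{cor:main}
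Consider any one of the three classes of objects in Theorem \ref{thm:unique}.
\begin{itemize}
\item[(i)] The coded and uncoded patterns on $\cK\times\cT$ determine every object within its class up to translation. In particular, so do the moduli $|E_\infty(k,\theta,\om;p)|$ for all incident polarizations $p$.
\item[(ii)] Up to translation, at most two objects of the class share an uncoded pattern on $\cK\times\cT$. There is only one under condition (a) or (b) of Theorem \ref{thm:single}.
\end{itemize}
\end{cor}

\section{Discussion and extension}\label{sec:final}

The idea that multiple scattering carries phase information is old. In crystallography it goes back to Lipscomb \cite{Li}. In quantum scattering, Newton \cite{Ne}, Martin \cite{Ma}, and Gerber and Karplus \cite{GK} recover the phase of a small scalar amplitude from its modulus by solving the unitarity equation. That route is not available here. The Maxwell amplitude has eight real components, unitarity imposes four real relations on them, and we measure only one or two more. With absorption, unitarity fails altogether. We recover only the static limit of one component, and we use the resolvent identity \eqref{odd} in place of unitarity. For data with phases, the passage from Maxwell's equations to Calder\'on's problem at low frequency was studied by Lassas \cite{La}.

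The results of Section \ref{sec:reduction} extend in two directions with the same proofs. First, $\chi$ may be a symmetric matrix field with positive semidefinite real and imaginary parts, provided that it is invertible on a set of positive measure. Second, $\chi$ may depend holomorphically on $k^2$ near $0$, with supports in a fixed compact set, provided that $\cK$ accumulates at $0$. The contrast is then the same at $k$ and $-k$, so \eqref{odd} is unchanged, and the hypotheses and conclusions refer to the static contrast. Also, by Proposition \ref{prop:DN}, any further uniqueness theorem for Calder\'on's problem adds a class to Corollary \ref{cor:main}.

Several questions remain. We do not know whether the second class allowed by Theorem \ref{thm:single} ever occurs. Our proof uses analytic continuation in frequency and direction, so it gives neither a stability estimate nor a result at a single wavelength. Finally, metallic and magnetic particles lie outside the class $\cO$.

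\appendix

\section{Proof of Theorem \ref{thm:pair}}\label{appA}

In the three lemmas below, $\chi_1,\chi_2\in\cO$ are only assumed to have the same uncoded pattern. Let $\mathbb F$ be the field of meromorphic functions on $N^*$.

We first list the ambiguities in a single view.

\begin{lem}\label{lem:one}
There is an $\alpha\in\mathbb F$ such that
\begin{equation}\label{alt}
\text{either}\quad w_2=\alpha w_1\qquad\text{or}\quad w_2=\alpha w_1^\sharp .
\end{equation}
Any such $\alpha$ satisfies $\alpha\alpha^\sharp=1$. Moreover, $G_2G_2^\sharp=G_1G_1^\sharp$.
\end{lem}

\begin{proof}
By \eqref{d3},
\[
(y\cdot w_2)(y\cdot w_2^\sharp)=(y\cdot w_1)(y\cdot w_1^\sharp)\quad\text{in }\mathbb F[y_1,y_2,y_3].
\]
The four factors are nonzero linear forms, hence irreducible. Unique factorization gives \eqref{alt}. Substituting either alternative back gives $\alpha\alpha^\sharp=1$. Finally, $G_2$ equals $\alpha(\xi)\alpha(\eta)G_1$ or $\alpha(\xi)\alpha(\eta)G_1^\sharp$, and the last claim follows.
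\end{proof}

Next we show that the data fix the ratio $G/K$ for every pair of views.

\begin{lem}\label{lem:two}
$G_1K_2=G_2K_1$ on $N\times N$.
\end{lem}

\begin{proof}
Let $R_j=G_j/K_j$, a meromorphic function on $N^*\times N^*$. By \eqref{d1}, \eqref{d2} and Lemma \ref{lem:one},
\[
R_2-R_2^\sharp=R_1-R_1^\sharp,\qquad R_2R_2^\sharp=R_1R_1^\sharp .
\]
Therefore
\[
(R_2-R_1)(R_2+R_1^\sharp)=R_2^2-R_2(R_1-R_1^\sharp)-R_1R_1^\sharp=0 .
\]
One of the two factors vanishes identically, and we must exclude the second.

Suppose that $G_2K_1^\sharp+K_2G_1^\sharp=0$. Replace $(\xi,\eta)$ by $(\lambda\xi,\lambda\eta)$ and take the coefficient of $\lambda^4$. By \eqref{lead},
\[
(\xi\cdot M_2^2\eta)(\xi\cdot\overline{M}_1\eta)+(\xi\cdot M_2\eta)(\xi\cdot\overline{M}_1^{\,2}\eta)=0,\qquad\xi,\eta\in N.
\]
Since $\overline M_1$ is symmetric, this says that $\tr[\xi\xi^TL(\eta\eta^T)]=0$, where
\[
L(X):=M_2\,(M_2X+X\overline{M}_1)\,\overline{M}_1 .
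\]
Thus $L$ maps the five-dimensional space $\cV$ into its annihilator for the trace pairing on $3\times3$ matrices. The annihilator has dimension $9-5=4$, so $L$ is not injective.

On the other hand, each eigenvalue of $X\mapsto M_2X+X\overline M_1$ is the sum of an eigenvalue of $M_2$ and one of $\overline M_1$. By \eqref{posM}, these sums are nonzero and $M_1,M_2$ are invertible. So $L$ is injective, a contradiction.
\end{proof}

The last lemma shows that the factors $\alpha(\xi)$ of all the views come from one translation.

\begin{lem}\label{lem:sync}
If $w_2=\alpha w_1$ with $\alpha\in\mathbb F$, then $\chi_1$ and $\chi_2$ are statically equivalent.
\end{lem}

\begin{proof}
We have $G_2=\alpha(\xi)\alpha(\eta)G_1$ and $G_1\not\equiv0$. By Lemma \ref{lem:two},
\begin{equation}\label{gauge}
K_2(\xi,\eta)=\alpha(\xi)\alpha(\eta)K_1(\xi,\eta).
\end{equation}

We claim that $\alpha$ has no zeros or poles. Fix $\xi_0\in N^*$. By \eqref{posK}, neither $K_1(\xi_0,\cdot)$ nor $K_2(\xi_0,\cdot)$ vanishes identically. So there is an $\eta_0\in N^*$ at which both are nonzero, and at which $\alpha$ is holomorphic and nonzero. Then
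\[
\alpha(\xi)=\frac{K_2(\xi,\eta_0)}{\alpha(\eta_0)K_1(\xi,\eta_0)}
\]
is holomorphic and nonzero near $\xi_0$, as claimed.

With $\sigma$ as in \eqref{spinor}, both $\alpha\circ\sigma$ and its reciprocal are holomorphic on $\IC^2\setminus\{0\}$. By Hartogs' theorem they extend to $\IC^2$. Hence $\alpha\circ\sigma=e^\phi$ with $\phi$ entire. The function $\phi(z)-\phi(-z)$ is continuous, takes values in $2\pi\im\mathbb Z$ and vanishes at $0$. So $\phi$ is even.

The entire maps $w_j\circ\sigma$ are bounded by $Ce^{C|z|^2}$ for some $C$, and $w_2\circ\sigma=e^\phi\,(w_1\circ\sigma)$. On each complex line through $0$, some component of $w_1\circ\sigma$ is not identically zero, by \eqref{lead} and \eqref{posM}. On that line, $e^\phi$ is the quotient of two entire functions of order at most $2$ with the same zeros. By Hadamard's factorization theorem, $\phi$ is a polynomial of degree at most $2$ there. Hence all homogeneous parts of $\phi$ of degree greater than $2$ vanish.

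Being even, $\phi$ is a constant plus a quadratic form. The components of $\sigma$ span the quadratic forms on $\IC^2$, so
\[
\alpha(\xi)=\alpha_0\,e^{\im a\cdot\xi},\qquad\alpha_0\in\IC\setminus\{0\},\quad a\in\IC^3 .
\]
The relation $\alpha\alpha^\sharp=1$ reads $|\alpha_0|^2e^{\im(a-\overline a)\cdot\xi}=1$ on $N$. Since $N$ is a cone spanning $\IC^3$, the vector $a$ is real.

Finally, replace $\eta$ by $\lambda\eta$ in \eqref{gauge} and take the coefficient of $\lambda$. By \eqref{lead}, $w_2=\alpha_0\alpha w_1$. Hence $\alpha_0=1$, and \eqref{gauge} becomes \eqref{equiv}.
\end{proof}

To prove Theorem \ref{thm:pair}, suppose that the coded patterns agree as well. By \eqref{d5}, $w_2(w_2^\sharp)^T=w_1(w_1^\sharp)^T$. This matrix has rank one over $\mathbb F$, and each of $w_1$ and $w_2$ spans its column space. So the first alternative in \eqref{alt} holds, and Lemma \ref{lem:sync} applies. \qed

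\section{Proof of Theorem \ref{thm:single}}\label{appB}

Let $\chi_2,\chi_3\in\cO$ have the same uncoded pattern as $\chi_1$, and suppose that neither is statically equivalent to $\chi_1$. By Lemmas \ref{lem:one} and \ref{lem:sync}, both $w_2$ and $w_3$ are nonzero $\mathbb F$-multiples of $w_1^\sharp$. So they are multiples of each other. By Lemma \ref{lem:sync}, $\chi_2$ and $\chi_3$ are statically equivalent. Hence there are at most two classes.

By Lemma \ref{lem:sync}, it remains to show that the first alternative in \eqref{alt} holds under (a) or (b).

\medskip
{\em Case (a).} We use the following observation.
\begin{quote}
If every $\xi\in N^*$ is an eigenvector of a $3\times3$ matrix, then the matrix is scalar.
\end{quote}
Indeed, otherwise $N$ lies in a finite union of proper subspaces. Then a product of nonzero linear forms vanishes on $N^*$, and so one of the factors does. This is impossible, since $N$ spans $\IC^3$.

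Suppose that the first alternative in \eqref{alt} fails. Then $w_2=\alpha w_1^\sharp$ and $w_2^\sharp=\alpha^{-1}w_1$, and $w_1,w_1^\sharp$ are linearly independent over $\mathbb F$. The equality of \eqref{d4} for the two objects becomes
\[
(y\cdot M_2w_1^\sharp)(y\cdot w_1)-(y\cdot w_1^\sharp)(y\cdot\overline M_2w_1)
=(y\cdot M_1w_1)(y\cdot w_1^\sharp)-(y\cdot w_1)(y\cdot\overline M_1w_1^\sharp).
\]
With $A:=M_1+\overline M_2$, this is
\[
(y\cdot w_1)(y\cdot\overline Aw_1^\sharp)=(y\cdot w_1^\sharp)(y\cdot Aw_1).
\]
The linear form $y\cdot w_1$ is prime in $\mathbb F[y_1,y_2,y_3]$ and does not divide $y\cdot w_1^\sharp$. So it divides $y\cdot Aw_1$, that is, $Aw_1\times w_1=0$. By \eqref{lead}, the lowest-order term gives $AM_1\xi\times M_1\xi=0$ on $N$. By the observation, $M_1^{-1}AM_1$ is scalar, and hence so is $A$.

In the same way, $w_2\times w_1^\sharp=0$ gives $M_2\xi\times\overline M_1\xi=0$ on $N$. So $M_2=\beta\overline M_1$ for some $\beta\in\IC$, and
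\[
A=(1+\overline\beta)M_1 .
\]
By \eqref{posM}, $\Re\tr A>0$, so $A\ne0$. Thus $M_1$ is scalar, contrary to (a).

\medskip
{\em Case (b).} A translation changes neither the pattern nor the equivalence class, so we may assume that $\chi_1$ is even. Then $S_1$ commutes with $F\mapsto F(-\cdot)$, which gives $s_1(-\xi,-\eta)=s_1(\xi,\eta)$. Since $\chi_1$ is real, $S_1$ also commutes with complex conjugation, which gives $s_1^\sharp(\xi,\eta)=s_1(-\xi,-\eta)$. Hence $s_1^\sharp=s_1$ and $w_1^\sharp=w_1$. The two alternatives in \eqref{alt} coincide. \qed

\end{document}
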